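\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TSS}{\textsc{Target Set Selection}\xspace}
\newcommand{\tTSS}{$t$-\textsc{TSS}\xspace}
\newcommand{\NP}{{\sf NP}\xspace}
\newcommand{\FPT}{{\sf FPT}\xspace}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\wid}{width}

\title{Target Set Selection with Bounded Thresholds:\\ A Dichotomy for Finitely Defined Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
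The \TSS problem asks for a smallest set of vertices from which a whole graph becomes active, when a vertex turns active as soon as the number of its active neighbors reaches its threshold.
For every bound $t\ge2$ on the thresholds, we determine its complexity on every graph class defined by finitely many forbidden induced subgraphs.
Call a forest a tripod if each of its components has at most three leaves.
The problem is polynomial-time solvable if a tripod and the line graph of a tripod are forbidden, and it is \NP-complete otherwise.
In particular, it is polynomial on $P_\ell$-free graphs for every $\ell$ and on AT-free graphs.

The positive side rests on a new structure theorem.
The graphs in question have tree decompositions in which every bag is $t$-dominated by a bounded number of vertices, and such decompositions admit dynamic programming however large the bags are.
The same algorithm solves the problem on chordal graphs and on graphs of bounded mim-width, given a decomposition.
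\end{abstract}

\section{Introduction}
We ask on which graph classes the \TSS problem can be solved efficiently when the thresholds are bounded.
An instance consists of a graph $G=(V,E)$ and a \emph{threshold function} $f\colon V\to\{0,1,2,\dots\}$.
Initially, the vertices of a set $S\subseteq V$, the \emph{seeds}, are active.
Afterwards, any vertex $v$ with at least $f(v)$ active neighbors becomes active and stays so.
The set of vertices that are eventually active does not depend on the order of these steps.
We call it the \emph{closure} of $S$ and write $\cl(S)$.
The set $S$ is a \emph{target set} if $\cl(S)=V$.

\begin{center}
\fbox{\begin{tabular}{@{}l p{0.78\textwidth}@{}}
\multicolumn{2}{@{}l}{\TSS}\\[2pt]
\emph{Input:} & A graph $G$, a threshold function $f$, and a budget $b$.\\
\emph{Task:} & Decide whether some target set has at most $b$ vertices.
\end{tabular}}
\end{center}

For a fixed integer $t\ge1$, we write \tTSS for the restriction to instances with $f(v)\le t$ for all $v$.
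The case $t=1$ is trivial.

\subparagraph{Motivation}
The problem is the deterministic form of the threshold model for the spread of influence in a network~\cite{KKT03,Chen09}.
Already \tTSS contains the search for a smallest percolating set in $t$-neighbor bootstrap percolation, also known as an irreversible $t$-conversion set~\cite{DR09}, and for $t=2$ it contains the $P_3$-hull number.
When thresholds are bounded, a dense part of the graph is activated by a few of its vertices.
One may therefore hope that only the sparse parts of a graph can make the problem hard.
The difficulty is that the process may take a long and intricate route through a dense part before that part is set off.

\subsection{Previous Results}
With thresholds at most two, the problem is already hard to approximate on graphs of bounded degree~\cite{Chen09}.
With constant thresholds it is \NP-hard on planar and on unit disk graphs~\cite{DKS23}.
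It is polynomial on graphs of bounded tree-width for arbitrary thresholds~\cite{BHLN11}.

On dense graphs, the form of the thresholds matters.
For unrestricted thresholds the problem is hard on split graphs~\cite{NNUW13}.
Dvo\v{r}\'ak, Knop, and Toufar~\cite{DKT16} proved that it is {\sf W[1]}-hard for the neighborhood diversity and for the twin cover number, although constant and majority thresholds admit \FPT algorithms for both parameters.
Chopin et al.~\cite{CNNW14} found further parameters for which constant thresholds help, and Hartmann~\cite{Hartmann18} gave an \FPT algorithm for the clique-width combined with the largest threshold.

Little is known about dense classes of unbounded clique-width.
Chordal graphs are tractable for $t=2$~\cite{CDPRS11,CHLWY13}, and Bessy, Ehard, Penso, and Rautenbach~\cite{BEPR19} solved interval graphs for every fixed $t$.
To our knowledge, chordal graphs were open for $t\ge3$, and no classification was known even for the classes with a single forbidden induced subgraph.

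\subsection{Our Results}
A graph is \emph{$\F$-free} if none of its induced subgraphs is isomorphic to a member of $\F$.
A \emph{tripod} is a forest in which every component has at most three leaves.
Our main result settles all finitely defined classes at once.

\begin{theorem}\label{thm:dichotomy}
Let $t\ge2$ and let $\F$ be a finite set of graphs.
If $\F$ contains a tripod and the line graph of a tripod, then \tTSS is solvable in polynomial time on $\F$-free graphs.
Otherwise, it is \NP-complete on $\F$-free graphs.
\end{theorem}

The graphs that are both tripods and line graphs of tripods are the disjoint unions of paths.
Moreover, the claw with every edge subdivided once and the triangle with three pendant edges both contain an asteroidal triple.
This gives the following.

\begin{corollary}
Let $t\ge2$.
For a graph $F$, the \tTSS problem on $F$-free graphs is polynomial if $F$ is a disjoint union of paths and \NP-complete otherwise.
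It is also polynomial on AT-free graphs, and hence on cocomparability, permutation, and interval graphs.
\end{corollary}

Lozin and Razgon~\cite{LR22} proved that a finitely defined class has bounded tree-width exactly when it excludes a complete graph, a complete bipartite graph, a tripod, and the line graph of a tripod.
Theorem~\ref{thm:dichotomy} says that the two dense obstructions are irrelevant for \tTSS.

The algorithm uses tree decompositions with large bags.
A set $Q$ \emph{$t$-dominates} a set $X$ if every vertex of $X\setminus Q$ has at least $t$ neighbors in $Q$; we do not require $Q\subseteq X$.
A tree decomposition is \emph{$(c,t)$-dominated} if each bag is $t$-dominated by some set of at most $c$ vertices.

\begin{theorem}\label{thm:dp}
For all fixed $c$ and $t$, the \tTSS problem is solvable in polynomial time if a $(c,t)$-dominated tree decomposition is given with the input.
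\end{theorem}

Most of the work goes into the next theorem, which does not mention thresholds.

\begin{theorem}\label{thm:structure}
Let $F_1$ be a tripod, let $F_2$ be the line graph of a tripod, and let $t\ge1$.
There is a constant $c$ such that every $\{F_1,F_2\}$-free graph has a $(c,t)$-dominated tree decomposition.
It can be computed in polynomial time.
\end{theorem}

In a graph with no $K_{t,t}$ subgraph, $c$ vertices $t$-dominate at most $c+(t-1)\binom ct$ vertices.
Thus Theorem~\ref{thm:structure} extends the theorem of Lozin and Razgon to dense graphs.
For $t=1$, closely related dominated separators were obtained by Chudnovsky et al.~\cite{CCLMS25}.
An analogue for the tree-independence number was conjectured by Dallard et al.~\cite{DKKMMSW24}, and we recall that Hajebi and Spirkl~\cite{HS26} have announced a proof.
That statement needs a forbidden complete bipartite graph, which our classes need not have.
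We use none of these results.

Theorem~\ref{thm:dp} also applies to classes that contain all tripods.

\begin{theorem}\label{thm:widths}
For every fixed $t$, the \tTSS problem is solvable in polynomial time on chordal graphs, on graphs of bounded tree-independence number, and on graphs given with a branch decomposition of bounded mim-width.
\end{theorem}

\section{Preliminaries}
Graphs are finite and simple, and $n=|V(G)|$.
For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$.
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
The \emph{components} of a set are its maximal connected subsets.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
We identify a path with its vertex set when convenient.
A set $A$ is \emph{closed} if every $v\notin A$ has fewer than $f(v)$ neighbors in $A$.
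Thus $\cl(S)$ is the smallest closed set containing $S$.

\subparagraph{Tripods}
Let $p\ge2$.
The graph $Y_p$ consists of three paths on $p$ vertices that share one end and are otherwise disjoint.
The graph $\Delta_p$ consists of three disjoint paths on $p$ vertices and a triangle joining one end of each.
For large $p$, a given tripod is an induced subgraph of $p$ disjoint copies of $Y_p$, and its line graph is an induced subgraph of $p$ disjoint copies of $\Delta_p$.

\subparagraph{Dominated Decompositions}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_a\subseteq V(G)$ for each node $a$.
The bags containing a given vertex must form a nonempty subtree, and both ends of each edge must lie in a common bag.

Fix $G$ and $t$. For $Q\subseteq V(G)$ put
\[
  Q^*=Q\cup\{v\in V(G): |N(v)\cap Q|\ge t\}.
\]
Let $\gamma(X)$ be the least size of a set $Q\subseteq V(G)$ with $X\subseteq Q^*$.
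Clearly $\gamma$ is monotone and $\gamma(X\cup X')\le\gamma(X)+\gamma(X')$.
For $A\subseteq V(G)$, let $\wid(A)$ be the least $c$ such that $G[A]$ has a tree decomposition with $\gamma(X_a)\le c$ for all bags.
We stress that $\gamma$ is always evaluated in the whole graph $G$.

\begin{observation}\label{obs:delete}
Let $A,X\subseteq V(G)$. If every component of $A\setminus X$ has width at most $c$, then $\wid(A)\le\gamma(X)+c$.
\end{observation}
\begin{proof}
Join decompositions of the components to a new node with an empty bag, and add $A\cap X$ to all bags.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $\mathcal Q$ be a family of nonempty vertex sets, each of size at most $q$, in which no $a$ members are pairwise anticomplete.
Then there is a set $Q$ with $|Q|\le aq^2t$ such that $Q^*$ meets every member of $\mathcal Q$.
It can be found greedily.
\end{lemma}
\begin{proof}
As long as possible, choose $Q_i\in\mathcal Q$ disjoint from $(Q_1\cup\dots\cup Q_{i-1})^*$.
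Each $Q_i$ has at most $q(t-1)$ edges to the earlier sets.
Hence the chosen sets can be colored greedily with $q(t-1)+1\le qt$ colors so that sets of the same color are anticomplete.
So fewer than $aqt$ sets are chosen, and we let $Q$ be their union.
\end{proof}

We need the following Ramsey-type theorem.

\begin{theorem}[Galvin, Rival, and Sands~\cite{GRS82}]\label{thm:grs}
For all $s$ and $q$ there is $L$ such that every graph with a path on $L$ vertices has a $K_{s,s}$ subgraph or an induced path on $q$ vertices.
\end{theorem}

\section{Positive Results}
We prove Theorems~\ref{thm:dp}, \ref{thm:structure}, and~\ref{thm:widths} in this order.
The first two together give the positive part of Theorem~\ref{thm:dichotomy}.

\subsection{Dynamic Programming}
The algorithm of Ben-Zwi et al.~\cite{BHLN11} guesses the order in which the vertices of a bag are activated.
Our bags are too large for this.
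Instead, each node keeps a short list of vertices known to be active, and it infers their closure by itself.

A sequence $v_1,\dots,v_m$ of vertices is \emph{free} if $v_i\notin\cl(\{v_1,\dots,v_{i-1}\})$ for every $i$.

\begin{lemma}\label{lem:free}
If all thresholds are at most $t$ and $\gamma(X)\le c$, then every free sequence in $X$ has length at most $r=c+t\binom ct$.
\end{lemma}
\begin{proof}
Let $X\subseteq Q^*$ with $|Q|\le c$.
Every vertex of $X\setminus Q$ is a common neighbor of some $t$-element set $Z\subseteq Q$.
Any $t$ common neighbors of $Z$ activate all of $Z$, which then activates all its common neighbors.
So a free sequence contains at most $t$ common neighbors of each such $Z$.
\end{proof}

\subparagraph{Records}
Let $(T,(X_a))$ be the given decomposition, and let $r$ be as in Lemma~\ref{lem:free}.
An \emph{event} at a node $a$ is a triple $(v,s,\rho)$, where $v\in X_a$, the integer $s\in\{1,\dots,r|V(T)|\}$ is a time stamp, and $\rho$ is a reason of one of three kinds:
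\begin{itemize}
\item the word \emph{seed} (a \emph{seed event});
\item a set $Z\subseteq N(v)$ with $|Z|=f(v)$ (a \emph{support event});
\item a neighbor $a'$ of $a$ in $T$ (an \emph{import event}).
\end{itemize}
A \emph{record} at $a$ is a set of at most $r$ events at $a$ with distinct vertices.
Given a record at $a$, let $K_a(s)$ be the closure in $G$ of the vertices of its events with time stamps smaller than $s$.
Let $K_a$ be the closure of the vertices of all its events.

A \emph{certificate} assigns a record to every node so that the following holds for each node $a$.
\begin{enumerate}
\item[(C1)] $X_a\subseteq K_a$.
\item[(C2)] Every import event $(v,s,a')$ at $a$ satisfies $v\in K_{a'}(s)$.
\item[(C3)] Every seed or support event $(v,s,\rho)$ at $a$ also occurs at each neighbor $a'$ of $a$ with $v\in X_{a'}$.
\item[(C4)] Every support event $(v,s,Z)$ at $a$ satisfies $Z\cap X_a\subseteq K_a(s)$.
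\end{enumerate}
By (C3), a seed or support event for $v$ occurs at all nodes whose bags contain $v$.
The \emph{seeds} of a certificate are the vertices of its seed events.

\begin{lemma}\label{lem:sound}
The seeds of a certificate form a target set.
\end{lemma}
\begin{proof}
Let $S$ be the set of seeds.
We show by induction on $s$ that the vertex $v$ of every event with time stamp $s$ lies in $\cl(S)$.
The induction hypothesis gives $K_a(s)\subseteq\cl(S)$ for all $a$.
The claim is trivial for a seed event and follows from (C2) for an import event.
For a support event $(v,s,Z)$, let $z\in Z$.
Some bag $X_a$ contains both $v$ and $z$.
The event occurs at $a$, so $z\in K_a(s)$ by (C4).
Thus $Z\subseteq\cl(S)$, and so $v\in\cl(S)$.
Finally, (C1) gives $\cl(S)=V$.
\end{proof}

\begin{lemma}\label{lem:complete}
For every target set $S$ there is a certificate whose seeds belong to $S$.
\end{lemma}
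\begin{proof}
We start with empty records and extend them in steps $s=1,2,\dots$.
The sets $K_a$ refer to the records at the beginning of the step.

If there are adjacent nodes $a,a'$ and a vertex $v\in X_a\cap X_{a'}$ with $v\in K_{a'}\setminus K_a$, we add the event $(v,s,a')$ at $a$, and the step ends.

Otherwise, for every vertex $v$, all nodes $a$ with $v\in X_a$ agree on whether $v\in K_a$.
So there is a set $A$ with $A\cap X_a=K_a\cap X_a$ for all $a$.
If $A=V$, we stop.
If not, then $A$ is not a closed superset of $S$.
Hence some $v\notin A$ belongs to $S$ or has a set $Z\subseteq A$ of $f(v)$ neighbors.
We add $(v,s,\text{seed})$ or $(v,s,Z)$, respectively, at all nodes whose bags contain $v$.

Each step preserves (C2)--(C4), and (C1) holds when we stop.
A vertex added at $a$ always lies outside the current set $K_a$.
So the vertices added at $a$ form a free sequence in $X_a$, and there are at most $r$ of them by Lemma~\ref{lem:free}.
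In particular, we stop after at most $r|V(T)|$ additions.
\end{proof}

\subparagraph{Finishing the Algorithm}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it suffices to find a certificate with the fewest seeds.
Root $T$, and charge a seed $v$ to the topmost node whose bag contains $v$.
Each node has $(n|V(T)|)^{O(rt)}$ possible records.
Conditions (C1)--(C4) can be tested in polynomial time, and each test involves one node or two adjacent nodes.
For every node $a$ and every record at $a$, we compute bottom-up the least total charge of a valid assignment of records to the subtree below $a$.
Once the record at $a$ is fixed, its children are optimized independently.
This proves Theorem~\ref{thm:dp}.

\subsection{Graphs without a Tripod and the Line Graph of a Tripod}
Let $G$ be $\{F_1,F_2\}$-free.
Choose $p\ge2$ such that $F_1$ is an induced subgraph of $p$ disjoint copies of $Y_p$, and $F_2$ of $p$ disjoint copies of $\Delta_p$.
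Among the vertex sets inducing $Y_p$ or $\Delta_p$, no $2p-1$ are pairwise anticomplete.
By Lemma~\ref{lem:packing}, there is a set $Q$ of bounded size such that
\[
  H=G-Q^*\quad\text{is $\{Y_p,\Delta_p\}$-free.}
\]
By Observation~\ref{obs:delete}, it remains to bound the width of the components of $H$.
For the rest of this subsection, paths and connected sets are taken in $H$.

\subsubsection{Overview}
Few long induced paths can leave a connected set independently, so all of them can be cut by deleting a set with bounded $\gamma$.
Such cuts split a breadth-first layering into bands of bounded height.
We show that a band can be erased by deleting closed neighborhoods, recursively and to a bounded depth.

We cannot afford to delete a closed neighborhood $N[u]$, since it is only $1$-dominated.
Instead, we cut the long induced paths leaving a short path through $u$.
A remaining component either avoids $N[u]$, as desired, or stays attached to the short path.
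In the second case we start afresh in that component.
The final lemma shows that the number of nested fresh starts is bounded.

\subsubsection{Arms}
\begin{definition}
An \emph{arm} of a connected set $C$ is an induced path $v_1,\dots,v_p$ disjoint from $C$ such that $v_1$ has a neighbor in $C$ and $v_2,\dots,v_p$ do not.
\end{definition}

The next lemma is a standard argument about connecting three vertices.

\begin{lemma}\label{lem:three}
No connected set has three pairwise anticomplete arms.
\end{lemma}
\begin{proof}
Suppose that $C$ has such arms $R_1,R_2,R_3$, where $R_i$ has first vertex $y_i$ and last vertex $z_i$.
Let $P$ be a shortest path from $z_1$ to $z_3$ in $C\cup R_1\cup R_3$.
It contains $R_1$, $R_3$, and a vertex of $C$.
Let $P'$ be a shortest path in $C\cup R_2$ from $z_2$ to a vertex with a neighbor on $P$.
Then $P'$ is disjoint from $P$ and contains $R_2$, and only its last vertex $y$ has neighbors on $P$.

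As $y\in C\cup\{y_2\}$, these neighbors lie in $C\cup\{y_1,y_3\}$.
Let $x$ be the first and $x'$ the last of them along $P$.
The subpath of $P$ from $z_1$ to $x$, the subpath from $x'$ to $z_3$, and the path $P'$ have at least $p$ vertices each.
If $x=x'$, they contain an induced $Y_p$ centered at $x$.
If $x$ and $x'$ are adjacent, they contain an induced $\Delta_p$ with the triangle $xx'y$.
Otherwise, they contain an induced $Y_p$ centered at $y$.
Each case is a contradiction.
\end{proof}

Put $\kappa=3p^2t$. Lemmas~\ref{lem:packing} and~\ref{lem:three} give the cuts we need.

\begin{corollary}\label{cor:cut}
For every connected set $C$, we can compute in polynomial time a set $X(C)$ with $\gamma(X(C))\le\kappa$ that meets every arm of $C$.
\end{corollary}

\begin{lemma}\label{lem:boundary}
Let $P$ be an induced path and let $D$ be a connected set anticomplete to $P$.
Then there is $U\subseteq P$ with $|U|\le3p+2$ and $N(D)\cap N(P)\subseteq N(U)$.
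\end{lemma}
\begin{proof}
Let $P=v_1,\dots,v_m$.
Let $U_0$ consist of its first $p$ and last $p$ vertices, or of all its vertices if $m<2p$.
Put $B=(N(D)\cap N(P))\setminus N(U_0)$.
We may assume that $B\neq\emptyset$.
Choose $y\in B$ whose last neighbor $v_j$ on $P$ has the smallest index.
Let $U$ consist of $U_0$ and the vertices $v_h$ with $j\le h\le j+p+1$.

Suppose that some $y'\in B$ has no neighbor in $U$.
By the choice of $y$, it has a neighbor with index larger than $j+p+1$.
Let $v_{i'}$ be the first and $v_{j'}$ the last such neighbor.
Let $v_i$ be the first vertex of $P$ adjacent to $y$ or $y'$.
Then $p<i\le j$ and $j'\le m-p$.
The set
\[
  D\cup\{y,y'\}\cup\{v_i,\dots,v_j\}\cup\{v_{i'},\dots,v_{j'}\}
\]
is connected.
The paths $v_{i-1},\dots,v_{i-p}$ and $v_{j+1},\dots,v_{j+p}$ and $v_{j'+1},\dots,v_{j'+p}$ are pairwise anticomplete arms of it, contrary to Lemma~\ref{lem:three}.
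\end{proof}

\subsubsection{Bands}
Fix a connected set $A$ and a vertex $x\in A$.
The \emph{layer} $L_i$ consists of the vertices at distance $i$ from $x$ in $H[A]$.
A \emph{band} of $A$ is a union of $2p$ consecutive layers, some of which may be empty.

\begin{lemma}\label{lem:sweep}
If every connected subset of every band of $A$ has width at most $c$, then $\wid(A)\le3\kappa+c$.
\end{lemma}
\begin{proof}
For $a\ge1$, the set $C_a=L_0\cup\dots\cup L_{ap-1}$ is connected.
Put
\[
  Z_a=X(C_a)\cap(L_{ap}\cup\dots\cup L_{ap+p-1}),
\]
and put $Z_a=\emptyset$ for $a\le0$.
The set $Z_a$ meets every arm of $C_a$ contained in $A$, because such an arm lies within these $p$ layers.

Let $D$ be a component of $A\setminus\bigcup_aZ_a$.
Choose $a\ge1$ so that the lowest layer meeting $D$ has its index between $(a-1)p$ and $ap-1$.
Suppose that $D$ also meets $L_{ap+p-1}$.
Take a shortest path in $D$ from $L_{ap}$ to $L_{ap+p-1}$.
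It is induced, it has at least $p$ vertices, and all its vertices except the first lie in layers above $L_{ap}$.
Its first $p$ vertices form an arm of $C_a$ avoiding $Z_a$, which is impossible.
Hence $D\subseteq L_{(a-1)p}\cup\dots\cup L_{ap+p-2}$.
So $D$ lies in a band, and its neighbors in $A$ belong to $B_a=Z_{a-2}\cup Z_{a-1}\cup Z_a$.

The bags $B_1,B_2,\dots$, arranged along a path, form a tree decomposition of $H[\bigcup_aZ_a]$, and $\gamma(B_a)\le3\kappa$.
For each component $D$, take a decomposition of width at most $c$, add the corresponding set $B_a$ to all its bags, and attach it to the node of $B_a$.
\end{proof}

We now measure how fast a subset of $A$ can be erased by deleting closed neighborhoods of vertices of $A$.

\begin{definition}
For $W\subseteq A$ define $\dep(W)$ as follows.
The empty set has depth $0$.
The depth of a disconnected set is the largest depth of its components.
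For connected $W$,
\[
  \dep(W)=1+\min\{\dep(W\setminus N[u]) : u\in A,\ N[u]\cap W\ne\emptyset\}.
\]
\end{definition}

Depth depends on $A$, which will always be clear.
Induction on $|W|$ shows that $W'\subseteq W$ implies $\dep(W')\le\dep(W)$.
Deleting one closed neighborhood lowers the depth by at most one, so
\begin{equation}\label{eq:depth}
  \dep(W\setminus N[U])\ge\dep(W)-|U|\qquad\text{for all }U\subseteq A.
\end{equation}

The next lemma is the path argument of Gy\'arf\'as~\cite{Gyarfas87}, with depth in place of the chromatic number.

\begin{lemma}\label{lem:gyarfas}
Let $D_1\subseteq A$ be connected and let $v_1\in A\cap N(D_1)$.
There are an induced path $v_1,\dots,v_m$ and connected sets $D_1\supseteq\dots\supseteq D_m$ with $\dep(D_m)=1$ such that for all $i<m$:
\begin{enumerate}
\item $v_{i+1}\in D_i$, and $D_{i+1}$ is a component of $D_i\setminus N(v_i)$;
\item $\dep(D_{i+1})\ge\dep(D_i)-1$.
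\end{enumerate}
In particular, $m\ge\dep(D_1)$.
\end{lemma}
\begin{proof}
We maintain that $v_i\in N(D_i)$.
If $\dep(D_i)\ge2$, let $D_{i+1}$ be a deepest component of $D_i\setminus N(v_i)$.
By~\eqref{eq:depth}, it exists and satisfies Part~2.
It is a proper subset of the connected set $D_i$, so some $v_{i+1}\in D_i\cap N(v_i)$ has a neighbor in it.
The path is induced because $D_i$ is anticomplete to $\{v_1,\dots,v_{i-1}\}$.
The sets shrink, so the construction ends.
\end{proof}

\begin{lemma}\label{lem:band}
Every subset of a band of $A$ has depth at most $13p+7$.
\end{lemma}
\begin{proof}
Put $k=7p+3$ and $e=3p+2$, so that $k+2e=13p+7$.

We first show that a connected set $W\subseteq A$ with $\dep(W)>k+e$ contains anticomplete connected sets $D$ and $W'$ with $\dep(D)=k$ and $\dep(W')\ge\dep(W)-e$.
Take any $v_1\in W$, and let $D_1$ be a deepest component of $W\setminus\{v_1\}$.
Then $\dep(D_1)\ge\dep(W)-1>k$.
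Apply Lemma~\ref{lem:gyarfas}.
The depths descend to $1$ in steps of at most one, so $D=D_{i+1}$ has depth exactly $k$ for some $i\ge1$.
The set $D$ is a component of $W\setminus N[P]$, where $P=v_1,\dots,v_i$.
By Lemma~\ref{lem:boundary}, it is also a component of $W\setminus N[U]$ for some $U\subseteq P$ with $|U|\le e$.
Let $W'$ be a deepest component of $W\setminus N[U]$.
By~\eqref{eq:depth}, $\dep(W')\ge\dep(W)-e>k$.
So $W'\ne D$, and the two sets are anticomplete.

Now suppose that a subset of the band $L_j\cup\dots\cup L_{j+2p-1}$ has depth greater than $k+2e$.
Applying the previous paragraph twice, we obtain pairwise anticomplete connected sets $E_1,E_2,E_3$ in this band, each of depth at least $k$.
For each $E_h$ take a shortest path in $H[A]$ from $x$ to a vertex of $E_h$.
Let $C$ be the union of the three paths; it is connected.
Only the vertices of $C$ in the layers $L_{j-1},\dots,L_{j+2p-1}$ can lie in the band or have a neighbor in it, and there are at most $3(2p+1)$ of them.
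By~\eqref{eq:depth}, the set $E_h\setminus N[C]$ has a component $E_h'$ of depth at least $k-3(2p+1)=p$.

The set $E_h$ is connected and meets $C$.
So some vertex of $E_h\cap N[C]$ has a neighbor in $E_h'$.
This vertex is not in $C$, since $E_h'$ is anticomplete to $C$.
Lemma~\ref{lem:gyarfas}, applied to this vertex and $E_h'$, gives an induced path whose first $p$ vertices form an arm of $C$ inside $E_h$.
The three arms contradict Lemma~\ref{lem:three}.
\end{proof}

\subsubsection{Chains}
The following notion describes the nested fresh starts mentioned in the overview.

\begin{definition}\label{def:chain}
A \emph{chain of length $j\ge0$} consists of connected sets $A_0\supseteq A_1\supseteq\dots\supseteq A_j$ and induced paths $M_1,\dots,M_j$ such that for every $1\le i\le j$:
\begin{enumerate}
\item $M_i\subseteq A_{i-1}$ and $1\le|M_i|<p$, and $M_i$ meets $N(M_{i-1})$ if $i\ge2$;
\item $A_i$ is disjoint from $(M_1\cup\dots\cup M_i)^*$;
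\item $A_i$ meets $N(M_i)$ but contains no arm of $M_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chain}
There is a constant $J$, depending only on $p$ and $t$, such that every chain has length at most $J$.
\end{lemma}
\begin{proof}
Consider a chain of length $j$.
By Parts~1 and~2, the paths $M_i$ are pairwise disjoint.
Say that the vertices of $M_i$ have \emph{level} $i$.
The same two parts show that
\begin{equation}\label{eq:sparse}
  \text{every vertex has fewer than $t$ neighbors of lower level.}
\end{equation}
Let $F=H[M_1\cup\dots\cup M_j]$.
Order its vertices by level, and within a level along the path.
Each vertex then has at most $t$ earlier neighbors, so $F$ has no $K_{t+1,t+1}$ subgraph.
Consecutive levels are joined by an edge, so $F$ has a path on at least $j$ vertices.

Put $h=p(t-1)+1$.
If $j$ is large enough, Theorem~\ref{thm:grs} gives an induced path $R_0$ in $F$ on $(p+1)p^h$ vertices.
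For $s=1,\dots,h$, let $i_s$ be the lowest level occurring on $R_{s-1}$, and let $R_s$ be a longest subpath of $R_{s-1}$ avoiding $M_{i_s}$.
We remove at most $p-1$ vertices in each step, so $|R_s|+1\ge(|R_{s-1}|+1)/p$.
Hence $R_h$ contains a subpath $R$ on $p$ vertices.
The levels $i_1<\dots<i_h$ are all lower than the levels on $R$.

We claim that $R$ meets $N(M_{i_s})$ for every $s$.
Otherwise, extend $R$ to a maximal subpath $R'$ of $R_{s-1}$ avoiding $N[M_{i_s}]$.
As $R_{s-1}$ meets $M_{i_s}$, one end of $R'$ is followed on $R_{s-1}$ by a vertex of $N(M_{i_s})$.
This vertex and the nearest $p-1$ vertices of $R'$ form an arm of $M_{i_s}$.
All its vertices have levels above $i_s$, so it lies in $A_{i_s}$.
This contradicts Part~3 and proves the claim.

Since $h>p(t-1)$, one of the $p$ vertices of $R$ has neighbors in at least $t$ lower levels, contrary to~\eqref{eq:sparse}.
\end{proof}

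\subsubsection{Finishing the Decomposition}
Put $\mu=p(J+1)+\kappa$ and $\lambda=3\kappa+(13p+7)\mu$.

\begin{lemma}\label{lem:main}
The last set $A_j$ of a chain of length $j$ satisfies $\wid(A_j)\le(J-j+1)\lambda$.
\end{lemma}
\begin{proof}
We use downward induction on $j\le J$.
Take layers, bands, and depth with respect to $A=A_j$.
By Lemmas~\ref{lem:sweep} and~\ref{lem:band}, it suffices to show that every connected set $D\subseteq A$ satisfies
\begin{equation}\label{eq:inner}
  \wid(D)\le\dep(D)\cdot\mu+(J-j)\lambda .
\end{equation}
We prove this by induction on $\dep(D)$.

Choose $u\in A$ with $\dep(D\setminus N[u])=\dep(D)-1$.
If $j=0$, let $M=\{u\}$.
Otherwise, let $M$ be a shortest path in $H[A]$ from $A\cap N(M_j)$ to $u$.
Then $|M|<p$, as otherwise its first $p$ vertices would form an arm of $M_j$ in $A_j$.
Put
\[
  X=(M_1\cup\dots\cup M_j\cup M)^*\cup X(M),
\]
so that $\gamma(X)\le\mu$.
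Let $D'$ be a component of $D\setminus X$.

If $D'$ meets $N(M)$, then $M_{j+1}=M$ and $A_{j+1}=D'$ extend the chain.
Indeed, Part~1 of Definition~\ref{def:chain} holds by the choice of $M$, and Parts~2 and~3 hold by the choice of $X$.
Thus $j<J$, and the outer induction gives $\wid(D')\le(J-j)\lambda$.

If $D'$ does not meet $N(M)$, then $D'\subseteq D\setminus N[u]$.
Thus $\dep(D')\le\dep(D)-1$, and the inner induction applies to $D'$.

In both cases $\wid(D')\le(\dep(D)-1)\mu+(J-j)\lambda$.
Observation~\ref{obs:delete} yields~\eqref{eq:inner}.
\end{proof}

Each component of $H$ is a chain of length zero, so its width is at most $(J+1)\lambda$.

The proof is also an algorithm.
The cuts come from Corollary~\ref{cor:cut}.
Depth is needed only for subsets of bands, where it is at most $13p+7$.
So the depth and an optimal vertex $u$ can be found by exhaustive recursion in time $n^{O(p)}$.
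The construction has bounded recursion depth, and the sets handled at any one depth are pairwise disjoint.
It therefore runs in polynomial time, which completes the proof of Theorem~\ref{thm:structure}.

\subsection{Tree-independence Number and Mim-width}
Theorem~\ref{thm:widths} follows from Theorem~\ref{thm:dp} and the two constructions below.

\subparagraph{Tree-independence Number}
This is the least $k$ such that some tree decomposition has no independent set of more than $k$ vertices in any bag~\cite{Yolov18,DMS24}.
For chordal graphs, a clique tree achieves $k=1$.
For every fixed $k$, Dallard et al.~\cite{DFGKM24} compute in polynomial time a decomposition with $8k$ in place of $k$.

\begin{observation}
If $G[X]$ has no independent set of more than $k$ vertices, then $\gamma(X)\le tk$.
\end{observation}
\begin{proof}
Start with $Q=\emptyset$ and add a vertex of $X\setminus Q^*$ as long as there is one.
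Each added vertex has fewer than $t$ earlier neighbors.
So $G[Q]$ is $t$-colorable and $|Q|\le tk$.
\end{proof}

\subparagraph{Mim-width}
A \emph{branch decomposition} is a tree $T$ of maximum degree three whose leaves are the vertices of $G$.
Each edge $e$ of $T$ splits $V(G)$ into two sides.
The decomposition has \emph{mim-width} at most $k$ if, for every $e$, the bipartite graph of the edges across $e$ has no induced matching with more than $k$ edges~\cite{Vatshelle12}.
The next lemma is a dense counterpart of the known fact that bounded clique-width or mim-width implies bounded tree-width in the absence of a $K_{t,t}$ subgraph~\cite{GW00,BMPY23}.

\begin{lemma}
A branch decomposition of mim-width at most $k$, where $k\ge1$, can be turned in polynomial time into an $(O(k^2t),t)$-dominated tree decomposition.
\end{lemma}
\begin{proof}
Call a vertex \emph{heavy} at $e$ if it has more than $(t-1)k$ neighbors across $e$, and \emph{light} otherwise.
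Let $X_e$ consist of the vertices that are heavy at $e$ and those with a light neighbor across $e$.
The bag of a node is the union of the sets $X_e$ over its incident edges.
The bag of a leaf $v$ also contains $v$.

Suppose that $v\in X_e$ and that $e'$ lies between $e$ and the leaf $v$.
Passing from $e$ to $e'$ shrinks the side of $v$.
So $v$ stays heavy if it was heavy, and a light neighbor across $e$ stays across and light.
Hence $v\in X_{e'}$, and the bags containing $v$ form a subtree.
Now let $uv\in E(G)$.
For each $e$ on the path between the leaves $u$ and $v$, either $u$ is heavy and $u\in X_e$, or $u$ is light and $v\in X_e$.
The subtrees of $u$ and $v$ thus cover this path and share a node.
So we have a tree decomposition.

It remains to bound $\gamma(X_e)$.
Let $W$ be a set on one side, and let $R$ be an inclusion-minimal set on the other side with $W\subseteq N(R)$.
Each vertex of $R$ has a private neighbor in $W$.
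These pairs form an induced matching across $e$, so $|R|\le k$.

First, let $W$ be the set of heavy vertices on one side.
We can choose $t$ pairwise disjoint minimal sets $R$ in turn, since each heavy vertex has more than $(t-1)k$ neighbors across $e$.
Their union $t$-dominates $W$ and has at most $tk$ vertices.
Second, let $W$ be the set of vertices on one side with a light neighbor across $e$.
Choosing $R$ among the light vertices gives $|W|\le(t-1)k^2$.
Thus $\gamma(X_e)\le2tk+2(t-1)k^2$, and each bag is the union of at most three such sets and one vertex.
\end{proof}

\section{Hardness}
We prove the negative part of Theorem~\ref{thm:dichotomy} with thresholds $1$ and $2$.
Membership in \NP is clear.
Subdividing edges and replacing vertices by triangles is the usual route to such results~\cite{ABKL07}, and our one-way gates follow the directed edge gadget of Chen~\cite{Chen09}.

We reduce from \textsc{Directed Feedback Vertex Set}.
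Given a digraph $D$ and a budget $b$, it asks whether some $b$ or fewer vertices meet all directed cycles.
It is \NP-hard even if all in-degrees are at most two~\cite[problem GT7]{GJ79}.
We repeatedly delete vertices of in-degree zero, and then double the arc entering each vertex of in-degree one.
So we may assume that every in-degree is exactly two, with parallel arcs allowed.

\subsection{Construction}
We first build a \emph{skeleton} of maximum degree three.
Its nodes are \emph{splitters}, with threshold $1$, and \emph{gates}, with threshold $2$.
Each gate has two \emph{input} edges and one \emph{output} edge.

\subparagraph{Vertex Gadget}
For a vertex $v$ of $D$ with out-degree $d$, take a path $O_v$ of $2d+1$ splitters and a gate $g_v$.
Each splitter will have exactly one edge leaving $O_v$.
The output edge of $g_v$ goes to a splitter of $O_v$.

\subparagraph{Arc Gadget}
For an arc $e=(v,w)$, take a gate $h_e$.
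Its input edges come from two unused splitters of $O_v$.
Its output edge is one of the two input edges of $g_w$.

\subparagraph{The Two Graphs}
Let $k\ge1$ be at least the order of every graph in $\F$.
The graph $G_1$ is obtained by subdividing each edge of the skeleton $k$ times, using vertices of threshold $1$.
The graph $G_2$ is obtained from $G_1$ by replacing each vertex of degree three by a triangle, whose vertices inherit one edge each.
The triangle of a splitter has thresholds $1,1,1$.
The triangle of a gate has thresholds $1,2,2$, and its vertex of threshold $1$ inherits an input edge.

\begin{observation}\label{obs:local}
Every induced subgraph of $G_1$ on at most $k$ vertices is a tripod.
Every induced subgraph of $G_2$ on at most $k$ vertices is the line graph of a tripod.
\end{observation}
\begin{proof}
A component of such a subgraph meets at most one node of the skeleton, or the triangle of at most one node.
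So in $G_1$ it is a path or a subdivided claw.
In $G_2$ it is a path or a triangle with at most one pendant path at each vertex.
\end{proof}

\subsection{Finishing the Reduction}
\begin{lemma}\label{lem:forward}
If $D$ has a feedback vertex set of size at most $b$, then $G_1$ and $G_2$ have target sets of size at most $b$.
\end{lemma}
\begin{proof}
For each $v$ in the feedback vertex set, seed one vertex of $O_v$ (or of a triangle replacing one of its splitters).
In both graphs, activity spreads freely through splitters and subdivided edges.
A gate with two active inputs becomes entirely active and activates its output.
Hence an active path $O_v$ activates $h_e$ for all arcs $e$ leaving $v$.
If the paths of both in-neighbors of $w$ are active, then $g_w$ and $O_w$ become active.
Following a topological order of the unseeded vertices of $D$, all paths $O_v$ become active, and then so does everything else.
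\end{proof}

\begin{lemma}\label{lem:project}
If $G_2$ has a target set of size at most $b$, then so does $G_1$.
\end{lemma}
\begin{proof}
Let $\pi\colon V(G_2)\to V(G_1)$ contract the triangles.
Let $S$ be a target set of $G_2$, and let $A$ be the closure of $\pi(S)$ in $G_1$.
Form $A'$ from $\pi^{-1}(A)$ by adding the threshold-$1$ vertex of each gate triangle whose neighbor outside the triangle lies in $A$.

We check that $A'$ is closed in $G_2$.
A splitter or subdivision vertex outside $A$ has no neighbor in $A$, so its preimages have no neighbor in $A'$.
A gate outside $A$ has at most one neighbor in $A$.
In its triangle, the vertex of threshold $1$ is in $A'$ or has no neighbor in $A'$, and the other two vertices have at most one neighbor in $A'$ each.

As $S\subseteq A'$, we get $A'=V(G_2)$, and hence $A=V(G_1)$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $G_1$ has a target set of size at most $b$, then $D$ has a feedback vertex set of size at most $b$.
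\end{lemma}
\begin{proof}
For an arc $e=(v,w)$, let $W_e$ be the set of subdivision vertices on the output edge of $h_e$.
For a vertex $v$, let $K_v$ consist of $O_v$, the gate $g_v$, the gates $h_e$ of the arcs leaving $v$, and the subdivision vertices on the skeleton edges incident with $O_v$.
Let $R_v$ be the union of $K_v$ and the sets $W_e$ of the arcs leaving $v$.
The sets $R_v$ partition $V(G_1)$.

Let $S$ be a target set, and let $S'=\{v: R_v\cap S\ne\emptyset\}$.
Then $|S'|\le|S|$.
Suppose that a directed cycle avoids $S'$.
Let $Z$ be the union of the sets $K_v$ over its vertices and the sets $W_e$ over its arcs.
Then $Z$ contains no seed.
Its vertices of threshold $1$ have no neighbor outside $Z$, and its gates have at most one.
So no vertex of $Z$ is ever activated, a contradiction.
\end{proof}

By Lemmas~\ref{lem:forward}--\ref{lem:backward}, both $G_1$ and $G_2$ with the budget $b$ are equivalent to $(D,b)$.
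By Observation~\ref{obs:local}, the graph $G_1$ is $\F$-free if $\F$ contains no tripod, and $G_2$ is $\F$-free if $\F$ contains no line graph of a tripod.
This completes the proof of Theorem~\ref{thm:dichotomy}.

\section{Conclusions}
With bounded thresholds, a finitely defined class is hard for \TSS only if it contains hard instances of maximum degree three.
Every other such class has tree decompositions with bags $t$-dominated by boundedly many vertices, and the same decompositions account for chordal graphs and bounded mim-width.

The exponents of our algorithms are very large, and we have not tried to optimize them.
Some restriction of the thresholds is necessary, since split graphs are $P_5$-free and hard for unrestricted thresholds~\cite{NNUW13}.
Our results do not cover majority thresholds on graphs of unbounded degree.
Our hardness proof mixes two threshold values, so the case where all thresholds equal $t$ may have additional tractable classes.

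Finally, we ask whether finiteness can be dropped on the positive side.
Is \tTSS polynomial on every hereditary class in which, for each $s$, the members without a $K_{s,s}$ subgraph have bounded tree-width?
Graphs without long induced cycles would be a natural first case.

\end{document}
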